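\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Card}{Card}

\title{Adaptive nonparametric regression\\ by minimum norm interpolation}
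\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In nonparametric regression on the torus of any fixed dimension $d$, we show that the function of least norm passing through the noisy data, for an explicit norm of the Besov space $B^{d/2}_{2,1}$, attains the minimax rate simultaneously on all H\"older classes. The norm depends neither on the sample size nor on the distribution. We also show that no Hilbert norm can do this: for every fixed kernel and every design distribution, ridgeless regression fails to achieve even the rate $(\log n)^{-1-\varepsilon}$.
\end{abstract}

\section{Introduction}

The theory of benign overfitting seeks to explain how a learning method can fit noisy data exactly and still predict well. Its central object is the minimum norm interpolant, which models the solution selected by an over-parametrized method trained to zero error. In high-dimensional linear regression this estimator can be consistent. This is known for the Euclidean norm \cite{bllt} and for a number of other norms; see \cite{koehler,chinot,donhauser,kur,barzilai,adamczak}. These results rely on covariates with many weak directions, usually Gaussian or sub-Gaussian.

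In nonparametric regression with fixed dimension $d$, the known results on minimum norm interpolation are essentially negative. The estimator is inconsistent for the Laplace kernel in odd dimensions \cite{rz}, for the Sobolev spaces $H^s$ with $d/2<s<3d/4$ \cite{buchholz}, for a family of translation invariant kernels on a grid \cite{beaglehole}, and for the Sobolev spaces $W^{k,q}$ with $d/q<k<3d/(2q)$ \cite{karhadkar}. Polynomial rates are ruled out in \cite{li} for kernels with polynomially decaying eigenvalues that satisfy an embedding condition.

Positive results in fixed dimension use estimators that are tuned to the sample size. Belkin, Rakhlin and Tsybakov \cite{brt} obtained minimax rates for low smoothness with an interpolating Nadaraya--Watson estimator. Chhor, Sigalla and Tsybakov \cite{cst} reached every smoothness $\beta$ with singular kernel local polynomials. They also achieved adaptation to $\beta\in(0,\beta_{\max}]$, under sub-Gaussian noise, by sample splitting and aggregation. In both papers, regularization is supplied by a bandwidth. The closest result for minimum norm interpolation is due to Haas, Holzm\"uller, von Luxburg and Steinwart \cite{haas}. They obtain optimal rates, up to logarithms, for a sequence of kernels, each the sum of a smooth kernel and a narrow spike. The height of the spike acts as a ridge parameter and is chosen according to $n$ and the smoothness.

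This leaves a basic question open: can norm minimization alone, with one norm fixed in advance, be statistically optimal in fixed dimension? We prove the following.
\begin{itemize}
\item[(i)] It can. For an explicit norm of the Besov space $B^{d/2}_{2,1}$ on the torus, the minimum norm interpolant attains the minimax rate $n^{-\frac{2\beta}{2\beta+d}}$ on the $\beta$-H\"older class for all $\beta>0$ at once, with no logarithmic loss. The estimator has no tuning parameter. The design density is unknown, and the noise may be heteroscedastic with only four moments.
\item[(ii)] With the tensor product version of this norm, the interpolant also adapts to anisotropic smoothness, irrelevant variables and additive structure.
\item[(iii)] A norm with property (i) cannot be a Hilbert norm. For any fixed kernel with a separable Hilbert space, and any design distribution, the risks of the interpolant at sample sizes $2,4,8,\dots$ have an infinite sum.
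\end{itemize}
Statements (i) and (ii) follow from one oracle inequality. We know of no earlier example of a norm independent of $n$ whose interpolant of noisy data converges at a polynomial rate in fixed dimension.

Several ingredients have a history. Our norm is the group Lasso norm with its usual weights \cite{yuan}, applied to dyadic blocks of frequencies. Its link with multiple kernel learning is classical \cite{bach}, and the oracle is of the kind used in blockwise shrinkage \cite{cavalier}. The idea that many weak features can fit a residual at a cost proportional to its Euclidean norm appears in \cite{zhou,koehler,barzilai}. Here it relates the interpolant to the square-root group Lasso \cite{belloni,bunea}, although the standard theory of that estimator does not apply (see Remark 2).

\section{Preliminaries}

\subsection{Notation}

We write $\T^d=\R^d/\Z^d$. The Euclidean norm is $\|\cdot\|$. The spectral and Frobenius norms of a matrix are $\|\cdot\|_\op$ and $\|\cdot\|_F$, and $I_n$ is the identity matrix. For a function $h$ on $\T^d$, we denote by $\|h\|_2$ its $L_2$-norm under the Lebesgue measure, by $\|h\|_\infty$ its supremum norm, and by $c_\omega(h)$, $\omega\in\Z^d$, its Fourier coefficients. The letters $C,c$ stand for positive constants whose values may change at each occurrence.

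\subsection{Model}

We observe independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a pair $(X,Y)$ such that
\[
Y=f(X)+\xi,\qquad \E(\xi\,|\,X)=0 .
\]
We set $\bY=(Y_i)_{i\le n}$, $\bxi=(\xi_i)_{i\le n}$ and $h[X]=(h(X_i))_{i\le n}$ for any function $h$. Two assumptions will be used.

\medskip
\noindent{\bf Assumption (A1).} {\it There are constants $\sigma_0,C_\xi>0$ such that, almost surely, $\sigma^2(X):=\E(\xi^2|X)\ge\sigma_0^2$ and $\E(\xi^4|X)\le C_\xi$.}

\medskip
\noindent{\bf Assumption (A2).} {\it The variable $X$ takes values in $\T^d$ and has a density $p$ with $0<p_{\min}\le p\le p_{\max}<\infty$.}

\medskip
The risk of an estimator $f_n$ is $\E\|f_n-f\|_{L_2}^2$, where $\|h\|^2_{L_2}=\int h^2\,dP_X$ and $P_X$ is the law of $X$.

\subsection{Classes of functions}

Let $\beta,L>0$ and let $\ell$ be the largest integer strictly smaller than $\beta$. The H\"older class $\Sigma(\beta,L)$ consists of the $\ell$ times continuously differentiable functions on $\T^d$ whose partial derivatives of orders $0,\dots,\ell$ are bounded by $L$, and whose partial derivatives of order $\ell$ are $(\beta-\ell)$-H\"older with constant $L$.

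For $\boldsymbol\beta=(\beta_1,\dots,\beta_d)\in(0,\infty]^d$, the anisotropic class $\mathcal N(\boldsymbol\beta,L)$ consists of the functions $f$ with $\|f\|_\infty\le L$ such that
\[
\sum_{\omega:\,|\omega_s|\ge t}|c_\omega(f)|^2\le L^2t^{-2\beta_s},\qquad t\ge1,\quad s=1,\dots,d .
\]
For $\beta_s=\infty$ this condition is understood to mean that $f$ does not depend on $x_s$.

\section{Block norms and interpolation}

We partition $\Z^d$ into blocks $(\Gamma_j)_{j\in J}$ in one of two ways.
\begin{itemize}
\item The \emph{isotropic partition} has the blocks $\{0\}$ and $\{\omega:2^{j-1}\le\max_s|\omega_s|<2^j\}$, $j\ge1$.
\item The \emph{tensor partition} has as blocks all Cartesian products of $d$ blocks of the one-dimensional isotropic partition.
\end{itemize}
Set $N_j=\Card(\Gamma_j)$. In both cases the blocks are symmetric about $0$, every cube $\{\max_s|\omega_s|<2^l\}$ is a union of blocks, and for $t\ge1$,
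\begin{equation}\label{eq:count}
\Card\{j:N_j\le t\}\le(1+\log_2t)^d,\qquad \sum_{j:\,N_j>t}\frac1{N_j}\le C\,\frac{(1+\log_2t)^d}{t}.
\end{equation}
The first bound holds because $N_j\ge2^j$ in the isotropic case and $N_j=2^{j_1+\dots+j_d}$ in the tensor case. The second follows from it by summing over dyadic ranges of $N_j$.

Let $W_j$ be the $N_j$-dimensional space of real trigonometric polynomials with frequencies in $\Gamma_j$, and let $P_j$ be the orthogonal projection onto $W_j$ for the Lebesgue measure. Define
\begin{equation}\label{eq:norm}
\|h\|_B=\sum_{j\in J}\sqrt{N_j}\,\|P_jh\|_2 .
\end{equation}
Since $\|P_jh\|_\infty\le\sqrt{N_j}\|P_jh\|_2$, the functions with $\|h\|_B<\infty$ form a Banach space $B$ of continuous functions. For the isotropic partition it is the Besov space $B^{d/2}_{2,1}(\T^d)$, which contains all Sobolev spaces $H^s$ with $s>d/2$.

\begin{defi}[Minimum norm interpolant]
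We denote by $\hat f_n$ any measurable choice of
\begin{equation}\label{eq:mni}
\hat f_n\in\operatorname*{argmin}\big\{\|h\|_B:\ h\in B,\ h(X_i)=Y_i,\ i=1,\dots,n\big\}.
\end{equation}
\end{defi}

The unit ball of $B$ is not compact in the supremum norm, so the existence of a minimizer needs a proof. Ever narrower spikes could conceivably have ever smaller norms. The next lemma excludes this for a random design.

\begin{lem}\label{lem:exist}
Under Assumption (A2), the following holds with probability one. For every $y\in\R^n$, the minimum of $\|h\|_B$ under the constraint $h[X]=y$ is attained by a trigonometric polynomial, and this minimum is at most $\|y\|$.
\end{lem}

Thus $\hat f_n$ is almost surely well defined, continuous and interpolating. Our bounds hold for every minimizer, so uniqueness is not needed.

The estimator can also be described through weight decay. Let $\varphi_j(x)\in\R^{N_j}$ be the vector of values at $x$ of an orthonormal basis of $W_j$, and consider the two-layer model
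\begin{equation}\label{eq:twolayer}
h(x)=\sum_{j\in J}\frac{\alpha_j}{\sqrt{N_j}}\,w_j^\top\varphi_j(x),\qquad \alpha_j\in\R,\quad w_j\in\R^{N_j}.
\end{equation}
The smallest value of $\frac12\sum_j(\alpha_j^2+\|w_j\|^2)$ over all representations of $h$ is $\|h\|_B$. Hence $\hat f_n$ is the interpolating model \eqref{eq:twolayer} whose parameters have the least Euclidean norm.

\section{Adaptive optimality of the minimum norm interpolant}

Consider the quantity
\[
\cR_n(f)=\sum_{j\in J}\min\Big(\|P_jf\|_2^2,\ \frac{N_j}{n}\Big).
\]
In the white noise model, it is the risk of an oracle that knows which blocks of $f$ to estimate and which to discard. Our main result says that the interpolant performs as well as this oracle, up to a constant factor and a nearly parametric remainder.

\begin{thm}\label{thm:oracle}
Let Assumptions (A1) and (A2) hold, and let $\hat f_n$ be defined with either partition. Let $\varepsilon\in(0,1)$, $L_0>0$ and $n\ge2$. If $\|f\|_\infty\le L_0$ and $\cR_n(f)\le n^{-\varepsilon}$, then
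\[
\E\|\hat f_n-f\|_{L_2}^2\le C\Big(\cR_n(f)+\frac{(\log n)^{15d}}{n}\Big),
\]
where $C$ depends only on $d,\varepsilon,L_0,\sigma_0,C_\xi,p_{\min}$ and $p_{\max}$.
\end{thm}

Apart from $d$, none of these parameters enters the estimator. The power of the logarithm is not optimized, and it has no effect on the following rates.

\begin{thm}\label{thm:rates}
Let Assumptions (A1) and (A2) hold.

(i) For either partition, and for all $\beta>0$, $L>0$ and $n\ge1$,
\[
\sup_{f\in\Sigma(\beta,L)}\E\|\hat f_n-f\|_{L_2}^2\le Cn^{-\frac{2\beta}{2\beta+d}} .
\]

(ii) Let $\gamma>0$. Assume that $f$ is a sum of $q$ functions, each belonging to some class $\mathcal N(\boldsymbol\beta,L)$ with $\sum_s1/\beta_s\le1/\gamma$, where $\boldsymbol\beta$ may differ between the summands. Then, for the tensor partition and all $n\ge1$,
\[
\E\|\hat f_n-f\|_{L_2}^2\le Cn^{-\frac{2\gamma}{2\gamma+1}} .
\]
The constants depend only on $d,L,\sigma_0,C_\xi,p_{\min},p_{\max}$, together with $\beta$ in (i) and $\gamma,q$ in (ii).
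\end{thm}

The rate in (i) is minimax optimal \cite{stone82}: the usual lower bound uses Gaussian noise and functions supported in a small ball, so it applies on the torus. For $q=1$, part (ii) gives the classical anisotropic rate; see \cite{hoffmann}. It also gives the rate $n^{-2\beta/(2\beta+d_0)}$ when $f$ is a sum of $\beta$-H\"older functions of at most $d_0$ unknown coordinates each. The case $d_0=1$ is the optimal rate for additive models \cite{stone85}.

\medskip
\noindent{\bf Remark 1.} Unlike the adaptive estimator of \cite{cst}, $\hat f_n$ does not use an upper bound on $\beta$ or on $\|f\|_\infty$, and its analysis does not require sub-Gaussian noise. On the other hand, \cite{cst} covers non-periodic functions on convex supports and possibly degenerate noise, which we do not treat.

\medskip
\noindent{\bf Remark 2.} By Lemma \ref{lem:exist}, the value of problem \eqref{eq:mni} equals $\min_g\{\|\bY-g[X]\|+\|g\|_B\}$, a square-root group Lasso criterion. The standard analysis of such criteria needs a penalty that exceeds the noise level by a constant factor. Here the penalty is exactly at the noise level in every block, and $\hat f_n$ has zero residual. Our proof shows instead that each block of $\hat f_n$ that is used to fit the noise must be nearly aligned with the empirical Fourier coefficients of the noise. This leaves essentially one unknown scalar per block, and these scalars are controlled by the interpolation equations.

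\medskip
\noindent{\bf Remark 3.} The weights in \eqref{eq:norm} cannot be of smaller order. If they are multiplied by factors tending to zero, the infimum in \eqref{eq:mni} becomes zero, because the matrices $K_j$ defined in the Appendix tend to $I_n$. We also stress that our results concern the particular norm \eqref{eq:norm}. Nothing is claimed for equivalent norms.

\section{A lower bound for all Hilbert norms}

In this section $X$ takes values in an arbitrary measurable space and has an arbitrary distribution. Let $\cH$ be a separable reproducing kernel Hilbert space of measurable functions, with kernel $\cK$. Separability is automatic if $\cK$ is a continuous kernel on a separable metric space.

\medskip
\noindent{\bf Assumption (A3).} {\it For every $n$, the matrix $(\cK(X_i,X_k))_{i,k\le n}$ is almost surely invertible.}

\medskip
This assumption only says that interpolation is possible. If it fails, the matrix is singular with probability tending to one, and responses having a conditional density cannot then be interpolated. We denote by $f_n^{\cH}$ the interpolant of least $\cH$-norm.

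\begin{thm}\label{thm:hilbert}
Under Assumptions (A1) and (A3), for every regression function $f$,
\[
\sum_{l=1}^\infty\E\int\min\big\{1,\,(f^{\cH}_{2^l}-f)^2\big\}\,dP_X=\infty .
\]
In particular, $\limsup_{n\to\infty}(\log n)^{1+\varepsilon}\,\E\|f_n^{\cH}-f\|_{L_2}^2=\infty$ for every $\varepsilon>0$.
\end{thm}

The theorem applies even to $f=0$. Since the loss is truncated, the conclusion is not caused by rare large values of the interpolant. The bound of \cite{li} holds for all large $n$, whereas ours holds along a subsequence, but ours needs no condition on the spectrum or the eigenfunctions of the kernel. Consistency at a logarithmic rate is not excluded. For Gaussian features with eigenvalues $k^{-1}\log^{-2}(k+1)$, the variance bound of \cite{bllt} is of order $1/\log n$.

Theorems \ref{thm:rates} and \ref{thm:hilbert} can be compared within model \eqref{eq:twolayer}. If the outer weights $\alpha_j$ are frozen at any square summable sequence of non-zero numbers, minimizing the norm of the remaining weights gives kernel interpolation, and no polynomial rate is possible. If both layers are optimized, the interpolant is adaptive and minimax optimal.

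\section{Conclusion}

Minimum norm interpolation can be statistically optimal in fixed dimension without any tuning. With the norm \eqref{eq:norm}, the exact fit of the data selects the amount of smoothing and, in the tensor case, adapts to the structure of the regression function. No fixed Hilbert norm achieves a polynomial rate. It remains open whether a comparably simple norm works for non-periodic functions on general domains, and whether a gradient method applied to \eqref{eq:twolayer} finds an interpolant with the same properties.

\appendix
\section{Appendix}

Define
\[
\kappa_j(x)=\frac1{N_j}\sum_{\omega\in\Gamma_j}\cos(2\pi\,\omega^\top x).
\]
Then $\varphi_j(x)^\top\varphi_j(x')=N_j\kappa_j(x-x')$, and
\begin{equation}\label{eq:kappa}
|\kappa_j|\le\kappa_j(0)=1,\qquad\int_{\T^d}\kappa_j\kappa_l=\frac{\ind(j=l)}{N_j}.
\end{equation}
Let $A_j$ be the $n\times N_j$ matrix with rows $\varphi_j(X_i)^\top/\sqrt{N_j}$, and set
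\[
K_j=A_jA_j^\top=\big(\kappa_j(X_i-X_k)\big)_{i,k\le n},\qquad D_j=K_j-I_n .
\]
The rows of $A_j$ are unit vectors, the diagonal of $D_j$ vanishes, and by \eqref{eq:kappa},
\begin{equation}\label{eq:frob}
\E\|D_j\|_F^2\le p_{\max}\,n^2/N_j .
\end{equation}
We call \emph{coordinates} of $h\in B$ the vectors $\theta_j\in\R^{N_j}$ defined by $P_jh=\theta_j^\top\varphi_j/\sqrt{N_j}$. They satisfy
\[
\|\theta_j\|=\sqrt{N_j}\|P_jh\|_2,\qquad\|h\|_B=\sum_j\|\theta_j\|,\qquad h[X]=\sum_jA_j\theta_j .
\]

\begin{proof}[Proof of Lemma \ref{lem:exist}]
We first show that, almost surely, there is a finite set $F\subset J$ such that
\begin{equation}\label{eq:hull}
\text{$I_n$ and all the matrices $K_j$ are convex combinations of $(K_l)_{l\in F}$.}
\end{equation}
This is trivial for $n=1$, so let $n\ge2$. Represent the $X_i$ in $[0,1)^d$ and set $t^{ik}=X_i-X_k$. The following three properties hold almost surely.
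\begin{itemize}
\item No coordinate of $t^{ik}$ vanishes for $i\neq k$.
\item $\sum_j\|D_j\|_F^2<\infty$. This follows from \eqref{eq:count} and \eqref{eq:frob}.
\item The sequence $2^l(X_1,\dots,X_n)$, $l\ge0$, visits every non-empty open subset of $\T^{nd}$ infinitely often. Indeed, the doubling map is ergodic for the Lebesgue measure, and the sample has a density.
\end{itemize}
Fix such a sample. We claim that $0$ is interior to the convex hull of $(D_j)_{j\in J}$ in the space of symmetric matrices with zero diagonal. Otherwise there are numbers $(a_{ik})_{i<k}$, not all zero, such that $\sum_{i<k}a_{ik}\kappa_j(t^{ik})\le0$ for every $j$. The sum of $N_j\kappa_j(t)$ over the blocks contained in $\{\max_s|\omega_s|<2^l\}$ is the Dirichlet kernel $\prod_{s}\sin(2\pi2^lt_s-\pi t_s)/\sin(\pi t_s)$. Hence $\Psi(2^lX_1,\dots,2^lX_n)$ is non-increasing in $l$, where
\[
\Psi(z_1,\dots,z_n)=\sum_{i<k}a_{ik}\prod_{s=1}^d\frac{\sin\big(2\pi(z_{is}-z_{ks})-\pi t_s^{ik}\big)}{\sin(\pi t^{ik}_s)} .
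\]
This sequence is bounded, so it converges. By the third property, the continuous function $\Psi$ must be constant on $\T^{nd}$. But the product indexed by $(i,k)$ is a non-zero trigonometric polynomial, and each of its frequencies has non-zero entries exactly at the positions of $z_i$ and $z_k$. Distinct pairs therefore cannot cancel, and $\Psi$ is not constant. This contradiction proves the claim.

By the claim, some ball around $0$ lies in the convex hull of finitely many $D_l$. By the second property, only finitely many $D_j$ lie outside this ball. Including them in $F$ gives \eqref{eq:hull}.

Now let $A$ be $I_n$ or one of the $A_j$, and write $AA^\top=\sum_{l\in F}\lambda_lK_l$ as a convex combination. Given $\theta$, choose $w$ such that $A^\top w$ is the orthogonal projection of $\theta$ onto the range of $A^\top$. Then, using Jensen's inequality,
\[
A\theta=AA^\top w=\sum_{l\in F}A_l(\lambda_lA_l^\top w),\qquad
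\sum_{l\in F}\|\lambda_lA_l^\top w\|\le(w^\top AA^\top w)^{1/2}\le\|\theta\| .
\]
Let $W_F=\bigoplus_{l\in F}W_l$. Taking $A=I_n$ shows that every $y$ has an interpolant in $W_F$ of norm at most $\|y\|$. Taking $A=A_j$ and summing over $j$ shows that every $h\in B$ can be replaced by an element of $W_F$ with the same values at the $X_i$ and no larger norm. Since $W_F$ is finite-dimensional, the minimum is attained there.
\end{proof}

\medskip
We now prepare the proof of Theorem \ref{thm:oracle}. Until the end of that proof, its assumptions are in force, and all constants depend only on the parameters listed in its statement. Lemma \ref{lem:exist} gives
\begin{equation}\label{eq:trivial}
\|\hat f_n\|_2\le\|\hat f_n\|_B\le\|\bY\|,
\end{equation}
so the risk never exceeds $Cn$. We may therefore assume that $n$ is larger than a suitable constant.

Set $\nu=(1+2\log_2n)^d$ and split the blocks into three groups:
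\[
J_1=\{j:N_j\le n/\nu^3\},\qquad J_2=\{j:n/\nu^3<N_j\le n^2\},\qquad J_3=\{j:N_j>n^2\}.
\]
By \eqref{eq:count},
\begin{equation}\label{eq:sizes}
\Card(J_1\cup J_2)\le\nu,\qquad m:=\sum_{j\in J_1}N_j\le\frac n{\nu^2},\qquad\sum_{j\in J_3}\frac{n^2}{N_j}\le C\nu .
\end{equation}
Let $\Phi$ be the $n\times m$ matrix whose $i$th row is $(\varphi_j(X_i)^\top)_{j\in J_1}$, and let $\Omega$ be the diagonal matrix with entries $1/p(X_i)$. Finally, set
\[
S=\{j:\|P_jf\|_2^2>N_j/n\},\qquad g=\sum_{j\in S}P_jf,\qquad\bb=(f-g)[X],
\]
\[
M=1+n\cR_n(f)=1+\sum_{j\in S}N_j+n\|f-g\|_2^2\le2n^{1-\varepsilon}.
\]
Note that $\E\|\bb\|^2\le p_{\max}M$.

\begin{lem}\label{lem:design}
There is an event $\cE$, depending only on $X_1,\dots,X_n$, with $\Pp(\overline\cE)\le Cn^{-2}$, on which:
\begin{itemize}
\item[(a)] all eigenvalues of $\Phi^\top\Omega\Phi$ lie in $[n/2,8n]$;
\item[(b)] $\|K_j\|_\op\le C\nu^3$ for all $j\notin J_1$, and $\|K_j\|_\op\le C$ whenever $N_j\ge n^{1+\varepsilon/2}$;
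\item[(c)] $\|\bb\|^2\le C\nu M$.
\end{itemize}
\end{lem}

\begin{proof}
We use the following consequence of the matrix Chernoff inequality \cite[Theorem 1.1]{tropp}. Let $Z$ be a sum of independent positive semi-definite $N\times N$ matrices of spectral norm at most $R$, and let the eigenvalues of $\E Z$ lie in $[\mu_-,\mu_+]$. Then, for $t\ge\mu_+$,
\[
\Pp\big(\lambda_{\min}(Z)\le\mu_-/2\big)\le Ne^{-\mu_-/(8R)},\qquad
\Pp\big(\lambda_{\max}(Z)\ge t\big)\le N(e\mu_+/t)^{t/R}.
\]

For (a), take $Z=\Phi^\top\Omega\Phi$. Then $\E Z=nI_m$ and $R=m/p_{\min}$, so the probability of failure is at most $2n\exp(-p_{\min}\nu^2/8)\le Cn^{-2}$.

For (b), take $Z=A_j^\top A_j$, which has the same norm as $K_j$. Here $R=1$ and $\mu_+=p_{\max}n/N_j$. For $j\in J_2$, the choice $t=e^2p_{\max}\nu^3$ gives a probability of failure at most $n^2e^{-\nu^3}$. If $N_j\ge n^{1+\varepsilon/2}$, which covers $J_3$, then $n/N_j\le N_j^{-\varepsilon/3}$. The choice $t=\max(ep_{\max},15/\varepsilon)$ then gives a probability of failure at most $N_j^{-4}\le n^{-3}/N_j$. By \eqref{eq:count}, all these probabilities sum to at most $Cn^{-2}$.

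For (c), note that $\|g\|_\infty\le\sqrt M\|f\|_2$, so that $(f-g)^2\le4L_0^2M$. Apply the inequality with $N=1$, $Z=\|\bb\|^2$, $R=4L_0^2M$, $\mu_+=p_{\max}M$ and $t=C\nu M$ for a large enough $C$.
\end{proof}

Set $\tau^2=\E\xi^2$, so that $\sigma_0^2\le\tau^2\le\sqrt{C_\xi}$.

\begin{lem}\label{lem:noise}
There is a random variable $\zeta\ge1$ with $\E[\zeta^2\ind(\cE)]\le C\nu^8$ such that, on $\cE$,
\begin{align}
|\bxi^\top D_j\bxi|&\le\zeta n/\sqrt{N_j},&&j\in J_1\cup J_2,\label{eq:n1}\\
|\bxi^\top D_j\bxi|+\|D_j\bxi\|&\le\zeta,&&j\in J_3,\label{eq:n2}\\
\Big|\bxi^\top D_j\Omega D_l\bxi-\frac{\tau^2n(n-1)}{N_j}\ind(j=l)\Big|&\le\zeta n/\sqrt{N_j},&&j,l\in J_2,\label{eq:n3}\\
\frac1n\|\Phi^\top\Omega D_j\bxi\|^2&\le C\frac{mn}{N_j}+\zeta n/\sqrt{N_j},&&j\in J_2.\label{eq:n4}
\end{align}
\end{lem}

\begin{proof}
For each individual inequality, consider the smallest non-negative value of $\zeta$ for which it holds. We define $\zeta^2$ as one plus the sum of the squares of all these values, and bound the contribution of each line to $\E[\zeta^2\ind(\cE)]$.

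Denote by $\widetilde\E$ and $\widetilde{\Var}$ the expectation and variance given the design. For any $n\times n$ matrix $Q$ depending only on the design, Assumption (A1) gives
\begin{equation}\label{eq:quad}
\widetilde\E(\bxi^\top Q\bxi)=\sum_k\sigma^2(X_k)Q_{kk},\qquad\widetilde{\Var}(\bxi^\top Q\bxi)\le C\|Q\|_F^2 .
\end{equation}
We also need a variance bound for sums over pairs. Let $j,l\in J_2$, and let $H$ satisfy $|H(x,x')|\le C|\kappa_j(x-x')\kappa_l(x-x')|$. By \eqref{eq:kappa}, $\E H^2(X_1,X_2)\le C/N_j$, and the $P_X$-integral of $|H|$ in either variable is at most $C(N_jN_l)^{-1/2}$. Distinguishing the pairs that share two, one or no indices, we get
\begin{equation}\label{eq:ustat}
\Var\Big(\sum_{i\ne k}H(X_i,X_k)\Big)\le C\Big(\frac{n^2}{N_j}+\frac{n^3}{N_jN_l}\Big)\le C\nu^3\frac{n^2}{N_j}.
\end{equation}

{\it Control of \eqref{eq:n1} and \eqref{eq:n2}.} Since $D_j$ has zero diagonal, \eqref{eq:frob} and \eqref{eq:quad} show that $\E(\bxi^\top D_j\bxi)^2$ and $\E\|D_j\bxi\|^2$ are at most $Cn^2/N_j$. By \eqref{eq:sizes}, these two lines contribute at most $C\nu$.

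{\it Control of \eqref{eq:n3}.} Take $Q=D_j\Omega D_l$. On $\cE$ we have $\|Q\|_F\le C\nu^3\|D_j\|_F$, and hence
\begin{equation}\label{eq:condvar}
\E\big[\widetilde{\Var}(\bxi^\top Q\bxi)\ind(\cE)\big]\le C\nu^6n^2/N_j .
\end{equation}
The conditional mean is
\[
\sum_{i\ne k}\frac{\sigma^2(X_k)}{p(X_i)}\,\kappa_j(X_i-X_k)\kappa_l(X_i-X_k).
\]
Integrating first in $X_i$ and using \eqref{eq:kappa}, we see that its expectation is $\tau^2n(n-1)\ind(j=l)/N_j$. Its variance is bounded by \eqref{eq:ustat}. Each pair $(j,l)$ thus contributes at most $C\nu^6$, and there are at most $\nu^2$ pairs.

{\it Control of \eqref{eq:n4}.} Take $Q=n^{-1}D_j\Omega\Phi\Phi^\top\Omega D_j$. By parts (a) and (b) of Lemma \ref{lem:design}, \eqref{eq:condvar} holds again. Moreover, $\widetilde\E(\bxi^\top Q\bxi)\le C\tr Q$. The entries of $\Phi\Phi^\top$ are $G(X_i-X_{i'})$, where the function $G=\sum_{l\in J_1}N_l\kappa_l$ satisfies $|G|\le G(0)=m$ and $\int G^2=m$. Therefore $n\tr Q=mT+T'$, where
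\[
T=\sum_{i\ne k}\frac{\kappa_j^2(X_i-X_k)}{p^2(X_i)},\qquad T'=\sum_{i,i',k\ \text{distinct}}H_{ii'k},
\]
\[
H_{ii'k}=\frac{G(X_i-X_{i'})\,\kappa_j(X_i-X_k)\,\kappa_j(X_{i'}-X_k)}{p(X_i)\,p(X_{i'})} .
\]
We have $\E T\le Cn^2/N_j$, and $\Var T$ is bounded by \eqref{eq:ustat}.

The functions $G$ and $\kappa_j$ have no common frequency. Hence the expectation of $H_{ii'k}$ over $X_i$ alone vanishes, and so does its expectation over $X_{i'}$ alone. It follows that $\E(H_{ii'k}H_{aa'k'})$ can be non-zero in only two cases.
\begin{itemize}
\item The two triples consist of the same indices. There are at most $6n^3$ such terms, each bounded by $\E H_{123}^2\le Cm^2/N_j^2$.
\item $\{i,i'\}=\{a,a'\}$ and $k\ne k'$. There are at most $2n^4$ such terms. Each equals $\E[\E(H_{123}|X_1,X_2)^2]$, which is at most $Cm/N_j^2$ because $|\E(H_{123}|X_1,X_2)|\le C|G(X_1-X_2)|/N_j$.
\end{itemize}
Since $m\le n\le\nu^3N_j$, we obtain $\E(T'/n)^2\le C\nu^3n^2/N_j$. Finally,
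\[
\bxi^\top Q\bxi\le C\frac{mn}{N_j}+C|T-\E T|+C\frac{|T'|}{n}+\big|\bxi^\top Q\bxi-\widetilde\E(\bxi^\top Q\bxi)\big| .
\]
So each $j\in J_2$ contributes at most $C\nu^6$. Adding all contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Let $\theta_j$ be the coordinates of $\hat f_n-g$, and set
\[
\delta_j=\|P_j(\hat f_n-g)\|_2,\qquad\delta=\|\hat f_n-g\|_2,\qquad z=\sqrt n\,\delta,\qquad\rho=\|\bxi\| .
\]
Since $p\le p_{\max}$ and $n\|f-g\|_2^2\le M$, it suffices to prove that
\begin{equation}\label{eq:goal}
\E z^2\le C(M+\nu^{15}).
\end{equation}

{\it Step 1: a rough bound.} We have $\widetilde\E\|\bY\|^2\le Cn$, and $\cE$ depends only on the design. Thus \eqref{eq:trivial} and Lemma \ref{lem:design} give $\E[z^2\ind(\overline\cE)]\le C$.

On $\cE$, write $\hat f_n=h_1+h_2$ with $h_1=\sum_{j\in J_1}P_j\hat f_n$. Since $\|h_2\|_B\le\|\bY\|$, the definition of $J_1$ and Lemma \ref{lem:design}(b) give
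\[
n\|h_2\|_2^2\le\nu^3\|\bY\|^2,\qquad\|h_2[X]\|^2\le C\nu^3\|\bY\|^2 .
\]
Next, $h_1[X]=\bY-h_2[X]$, so Lemma \ref{lem:design}(a) gives $n\|h_1\|_2^2\le C\|h_1[X]\|^2\le C\nu^3\|\bY\|^2$. Consequently,
\begin{equation}\label{eq:rough}
\delta^2\le C\nu^3(1+\rho^2/n)\quad\text{on }\cE .
\end{equation}
Let $\cG=\{|\rho^2/n-\tau^2|\le\tau^2/2\}$. Outside $\cG$ we have $1+\rho^2/n\le C(\rho^2/n-\tau^2)^2$, and the right-hand side has expectation at most $C/n$. Hence $\E[z^2\ind(\cE\cap\overline\cG)]\le C\nu^3$.

From now on we work on $\cE\cap\cG$. There $c\sqrt n\le\rho\le C\sqrt n$ and, by \eqref{eq:rough}, $\delta\le C\nu^{3/2}$.

\smallskip
{\it Step 2: consequences of minimality.} Set $r=\bY-g[X]=\bxi+\bb$. The interpolation constraints read
\begin{equation}\label{eq:interp}
\sum_jA_j\theta_j=r .
\end{equation}
By Lemma \ref{lem:exist}, $r$ has an interpolant of norm at most $\|r\|$. Adding it to $g$ shows that $\|\hat f_n\|_B\le\|g\|_B+\|r\|$. On the other hand,
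\[
\|\hat f_n\|_B\ge\|g\|_B-\sum_{j\in S}\|\theta_j\|+\sum_{j\notin S}\|\theta_j\|,
\]
and $\sum_{j\in S}\|\theta_j\|\le\sqrt M\delta$ by the Cauchy--Schwarz inequality. As in the analysis of the Lasso \cite{bickel}, we deduce that
\begin{equation}\label{eq:cone}
\sum_j\|\theta_j\|\le\|r\|+2\sqrt M\delta\le\rho+\|\bb\|+2\sqrt M\delta .
\end{equation}
Define
\[
\eta_j=\frac{\|\theta_j\|}{\rho}=\frac{\sqrt{N_j}\,\delta_j}{\rho},\qquad e_j=\theta_j-\eta_jA_j^\top\bxi .
\]
Since $\|\bb\|+2\sqrt M\delta\le C\nu^{3/2}n^{(1-\varepsilon)/2}\le\rho$ for large $n$, \eqref{eq:cone} and \eqref{eq:sizes} give
\begin{equation}\label{eq:eta}
\sum_j\eta_j\le2,\qquad\sum_{j\in J_1\cup J_2}\eta_j\frac n{\sqrt{N_j}}=\frac n\rho\sum_{j\in J_1\cup J_2}\delta_j\le C\sqrt\nu\,z .
\end{equation}
By \eqref{eq:n1}, \eqref{eq:n2} and \eqref{eq:eta}, the sum $U=\sum_j\eta_j\,\bxi^\top D_j\bxi$ satisfies $|U|\le C\zeta(\sqrt\nu z+1)$.

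We now expand the squares $\|e_j\|^2$. Using $\|A_j^\top\bxi\|^2=\rho^2+\bxi^\top D_j\bxi$ and \eqref{eq:interp}, we obtain the identity
\begin{equation}\label{eq:identity}
V:=\sum_{j:\,\eta_j>0}\frac{\|e_j\|^2}{\eta_j}=2\rho\sum_j\|\theta_j\|-2\bxi^\top r+U .
\end{equation}
Note that $2\rho\|r\|\le\rho^2+\|r\|^2=2\bxi^\top r+\|\bb\|^2$. Inserting the first inequality of \eqref{eq:cone} into \eqref{eq:identity} therefore cancels the terms of order $n$ and leaves
\begin{equation}\label{eq:V}
V\le\|\bb\|^2+C\sqrt M\,z+C\zeta(\sqrt\nu z+1).
\end{equation}
Since $V\ge0$, identity \eqref{eq:identity} also gives
\[
\sum_j\|\theta_j\|\ge\rho-\|\bb\|-\frac{|U|}{2\rho}\ge\rho-\|\bb\|-C\nu^2\zeta,
\]
where we used $\delta\le C\nu^{3/2}$. Put $t=1-\sum_{j\notin J_1}\eta_j$. Combine the last bound with \eqref{eq:cone} and with $\sum_{j\in J_1}\|\theta_j\|\le\sqrt m\,\delta$. As $m$ and $M$ are at most $n/\nu^2$ for large $n$, we find
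\begin{equation}\label{eq:t}
\rho|t|\le\|\bb\|+3z/\nu+C\nu^2\zeta .
\end{equation}

\smallskip
{\it Step 3: consequences of interpolation.} Write $\sum_{j\in J_1}A_j\theta_j=\Phi a$, where $a\in\R^m$ collects the coefficients of $\hat f_n-g$ in the blocks of $J_1$. Thus $\|a\|^2=\sum_{j\in J_1}\delta_j^2$. For $j\notin J_1$, substitute $A_j\theta_j=\eta_j\bxi+\eta_jD_j\bxi+A_je_j$ in \eqref{eq:interp}. This yields
\begin{equation}\label{eq:u}
u:=\Phi a+\sum_{j\in J_2}\eta_jD_j\bxi
=t\bxi+\bb-\sum_{j\in J_3}\eta_jD_j\bxi-\sum_{j\notin J_1}A_je_j .
\end{equation}
Set
\[
\Lambda=1+\sum_{j\notin J_1}\eta_j\|K_j\|_\op,
\]
so that $\Lambda\le C\nu^3$ by Lemma \ref{lem:design}(b). Since $e_j=0$ when $\eta_j=0$, the Cauchy--Schwarz inequality bounds the norm of the last sum in \eqref{eq:u} by $\sqrt{\Lambda V}$. The sum over $J_3$ has norm at most $2\zeta$ by \eqref{eq:n2}. With \eqref{eq:V} and \eqref{eq:t}, we get
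\begin{equation}\label{eq:upper}
\|u\|^2\le C\Big(\frac{z^2}{\nu^2}+\Lambda\big(\|\bb\|^2+\sqrt Mz\big)+\nu^{7/2}\zeta z+\nu^4\zeta^2\Big).
\end{equation}

\smallskip
{\it Step 4: a lower bound on $\|u\|$.} By the definition of $u$,
\[
u^\top\Omega u=a^\top\Phi^\top\Omega\Phi a+\sum_{j,l\in J_2}\eta_j\eta_l\,\bxi^\top D_j\Omega D_l\bxi+2\sum_{j\in J_2}\eta_j\,a^\top\Phi^\top\Omega D_j\bxi .
\]
The first term is at least $\frac n2\sum_{j\in J_1}\delta_j^2$ by Lemma \ref{lem:design}(a). By \eqref{eq:n3}, \eqref{eq:eta} and $\rho^2\le\frac32n\tau^2$, the second term is at least
\[
\frac{\tau^2n(n-1)}{\rho^2}\sum_{j\in J_2}\delta_j^2-C\sqrt\nu\,\zeta z\ \ge\ \frac n2\sum_{j\in J_2}\delta_j^2-C\sqrt\nu\,\zeta z .
\]
By \eqref{eq:n4}, \eqref{eq:eta} and the Cauchy--Schwarz inequality, the third term is bounded in absolute value by
\begin{align*}
Cz\sum_{j\in J_2}\eta_j\bigg(\sqrt{\frac mn}\,\frac n{\sqrt{N_j}}+\Big(\frac{\zeta n}{\sqrt{N_j}}\Big)^{1/2}\bigg)
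&\le C\frac{z^2}{\sqrt\nu}+Cz\big(\sqrt\nu\,\zeta z\big)^{1/2}\\
&\le\frac{z^2}4+C\sqrt\nu\,\zeta z
\end{align*}
for large $n$. The blocks of $J_3$ carry little energy: $\sum_{j\in J_3}\delta_j\le2\rho/n$ by \eqref{eq:eta}, so $n\sum_{j\in J_3}\delta_j^2\le C$. Altogether,
\begin{equation}\label{eq:lower}
\frac{\|u\|^2}{p_{\min}}\ge u^\top\Omega u\ge\frac{z^2}4-C\sqrt\nu\,\zeta z-C .
\end{equation}

\smallskip
{\it Step 5: conclusion.} Compare \eqref{eq:upper} with \eqref{eq:lower}. For large $n$ the term $z^2/\nu^2$ can be absorbed, and solving the resulting quadratic inequality gives
\begin{equation}\label{eq:almost}
z^2\le C\Lambda^2\big(M+\|\bb\|^2\big)+C\nu^7\zeta^2 .
\end{equation}
It remains to remove the factor $\Lambda^2$.

Suppose first that $\delta\le n^{-\varepsilon/3}$. There are at most $\nu$ blocks with $N_j<n^{1+\varepsilon/2}$, and each has $\eta_j\le Cn^{\varepsilon/4}\delta\le Cn^{-\varepsilon/12}$. The two bounds of Lemma \ref{lem:design}(b) then give $\Lambda\le C+C\nu^4n^{-\varepsilon/12}\le C$.

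Suppose now that $\delta>n^{-\varepsilon/3}$, that is, $z^2>n^{1-2\varepsilon/3}$. By Lemma \ref{lem:design}(c), the first term on the right of \eqref{eq:almost} is at most $C\nu^7n^{1-\varepsilon}$. This is less than $z^2/2$ for large $n$, so the term can be absorbed.

In both cases,
\[
z^2\le C\big(M+\|\bb\|^2+\nu^7\zeta^2\big)\quad\text{on }\cE\cap\cG .
\]
Taking expectations and using $\E\|\bb\|^2\le p_{\max}M$, Lemma \ref{lem:noise} and Step 1, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
We start with (ii). Set $a=\gamma/(2\gamma+1)$, and let $h\in\mathcal N(\boldsymbol\beta,L)$ with $\sum_s1/\beta_s\le1/\gamma$. Let $t_s$ be the smallest power of two that is at least $n^{a/\beta_s}$, so that $t_s=1$ if $\beta_s=\infty$. The box $\{\omega:|\omega_s|<t_s\text{ for all }s\}$ is a union of tensor blocks and has at most $4^dn^{a/\gamma}=4^dn^{1-2a}$ points. The sum of $|c_\omega(h)|^2$ outside the box is at most $dL^2n^{-2a}$. Hence
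\[
\cR_n(h)\le(4^d+dL^2)\,n^{-2a}.
\]
The definition of $\cR_n$ gives $\cR_n(h_1+\dots+h_q)\le q\sum_k\cR_n(h_k)$, so $\cR_n(f)\le Cn^{-2a}$. For $n$ larger than a constant, Theorem \ref{thm:oracle} applies with $\varepsilon=a$ and $L_0=qL$, and gives the result because $2a<1$. The remaining values of $n$ are covered by \eqref{eq:trivial}.

For (i), let $f\in\Sigma(\beta,L)$. Apply Parseval's identity to the increment of $\partial^\ell f/\partial x_s^\ell$ with step $1/(4t)$ in the variable $x_s$. Since $4\sin^2(\pi\omega_s/(4t))\ge2$ for $t\le|\omega_s|<2t$, we get
\[
\sum_{\omega:\,t\le|\omega_s|<2t}|c_\omega(f)|^2\le L^2t^{-2\beta}.
\]
Summing over $t,2t,4t,\dots$ shows that $f\in\mathcal N((\beta,\dots,\beta),CL)$. The previous argument now applies with $\gamma=\beta/d$. The box is then a cube, so the argument is valid for both partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
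Let $X_0,X_1,\dots$ be independent with law $P_X$, where $X_0$ is the test point. Let $v_n$ be the squared distance in $\cH$ from $\cK(X_0,\cdot)$ to the span of $\cK(X_1,\cdot),\dots,\cK(X_n,\cdot)$. We show that $v_n$ tends to zero, and that its relative decrease between $n/2$ and $n$ is controlled by the risk.

\smallskip
{\it Step 1: decrease of $v_n$.} The sequence $v_n$ is non-increasing, and almost surely positive by (A3). The $\cK(X_i,\cdot)$ are i.i.d.\ random elements of the separable space $\cH$, so $\cK(X_0,\cdot)$ lies almost surely in the support of their law. Therefore, as in \cite{cover},
\[
v_n\le\min_{1\le i\le n}\|\cK(X_0,\cdot)-\cK(X_i,\cdot)\|_{\cH}^2\to0\quad\text{almost surely}.
\]
The numbers $v_{2^l}/v_{2^{l-1}}\in(0,1]$ thus have product zero, which implies
\begin{equation}\label{eq:diverge}
\sum_{l\ge1}\big(1-v_{2^l}/v_{2^{l-1}}\big)=\infty\quad\text{almost surely}.
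\end{equation}

\smallskip
{\it Step 2: the interpolation weights.} Fix an even $n$, and let $Q$ be the inverse of $K=(\cK(X_i,X_k))_{0\le i,k\le n}$. For $k\ne i$ set $w_{ik}=-Q_{ik}/Q_{ii}$, and let $s_i=\sum_{k\ne i}w_{ik}^2$. Block inversion gives
\[
v_n=1/Q_{00},\qquad f_n^{\cH}(X_0)=\sum_{k=1}^nw_{0k}Y_k .
\]
We claim that
\begin{equation}\label{eq:drop}
\E\big(1-v_n/v_{n/2}\big)\le22\,\E\min(1,s_0).
\end{equation}

Choose linearly independent unit vectors $u_0,\dots,u_n$ with $u_i^\top u_k=Q_{ik}/\sqrt{Q_{ii}Q_{kk}}$. Let $I=\{0,\dots,n/2\}$ and $I'=\{n/2+1,\dots,n\}$, and let $\Pi$ be the orthogonal projection onto the span of $(u_k)_{k\in I'}$. The formula $(K_{II})^{-1}=Q_{II}-Q_{II'}(Q_{I'I'})^{-1}Q_{I'I}$ gives $v_n/v_{n/2}=1-\|\Pi u_0\|^2$. By exchangeability of the points indexed by $I$,
\begin{equation}\label{eq:exch}
(n/2+1)\,\E\big(1-v_n/v_{n/2}\big)=\E\sum_{i\in I}\|\Pi u_i\|^2 .
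\end{equation}

Set $T=\sum_{i=0}^n\min(1,s_i)$ and $G=\{i:s_i\le1\}$. At most $T$ indices lie outside $G$. For $i\ne k$ we have $(u_i^\top u_k)^2=w_{ik}w_{ki}\le(w_{ik}^2+w_{ki}^2)/2$, and so
\begin{equation}\label{eq:offdiag}
\sum_{i,k\in G,\ i\ne k}(u_i^\top u_k)^2\le T .
\end{equation}
Consider $F=\sum_{i\in I\cap G}u_iu_i^\top$ and $F'=\sum_{k\in I'\cap G}u_ku_k^\top$. Their non-zero eigenvalues are those of the corresponding Gram matrices. By \eqref{eq:offdiag}, the non-zero eigenvalues $\lambda$ of either matrix satisfy $\sum(\lambda-1)^2\le T$.

Let $\Pi_1$ be the spectral projection of $F'$ for the interval $[1/2,\infty)$. At most $4T$ non-zero eigenvalues of $F'$ are smaller than $1/2$. Hence $\Pi_2=\Pi-\Pi_1$ is an orthogonal projection of rank $q\le5T$. Since $2F'-\Pi_1$ is positive semi-definite, \eqref{eq:offdiag} gives
\[
\sum_{i\in I\cap G}\|\Pi_1u_i\|^2\le2T .
\]
The sum $\sum_{i\in I\cap G}\|\Pi_2u_i\|^2=\tr(\Pi_2F)$ is at most the sum of the $q$ largest eigenvalues of $F$, hence at most $q+\sqrt{qT}\le8T$. The indices in $I\setminus G$ contribute at most $T$ to $\sum_{i\in I}\|\Pi u_i\|^2$. Thus
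\[
\sum_{i\in I}\|\Pi u_i\|^2\le11T .
\]
By exchangeability, $\E T=(n+1)\E\min(1,s_0)$. Together with \eqref{eq:exch}, this proves \eqref{eq:drop}.

\smallskip
{\it Step 3: from the weights to the risk.} Given $X_0,\dots,X_n$, the error $Z=f_n^{\cH}(X_0)-f(X_0)$ has the form $b_0+\sum_kw_{0k}\xi_k$ with a constant $b_0$. By (A1), its conditional moments satisfy
\[
\widetilde\E Z^2\ge b_0^2+\sigma_0^2s_0,\qquad\widetilde\E Z^4\le8b_0^4+24C_\xi s_0^2\le C(\widetilde\E Z^2)^2 .
\]
By the Paley--Zygmund inequality, $Z^2\ge\sigma_0^2s_0/2$ with conditional probability at least a positive constant depending only on $\sigma_0$ and $C_\xi$. Using \eqref{eq:drop}, we conclude that
\[
\E\min(1,Z^2)\ge c\,\E\min(1,s_0)\ge\frac c{22}\,\E\big(1-v_n/v_{n/2}\big).
\]
Summing over $n=2^l$ and applying \eqref{eq:diverge} proves the first assertion. The second follows because $\sum_ll^{-1-\varepsilon}<\infty$.
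\end{proof}

\begin{thebibliography}{99}\small

\bibitem{adamczak} R. Adamczak, G. Lecu\'e, Z. Shang and M. Strzelecka (2026). Benign overfitting property of the minimum $\ell_q$-norm interpolant estimator in regression problem via feature space decomposition. arXiv:2610.24350.

\bibitem{bach} F. Bach, G. Lanckriet and M. Jordan (2004). Multiple kernel learning, conic duality, and the SMO algorithm. \emph{ICML}.

\bibitem{bllt} P. Bartlett, P. Long, G. Lugosi and A. Tsigler (2020). Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.} 117, 30063--30070.

\bibitem{barzilai} D. Barzilai and O. Shamir (2026). Benign overfitting for general norms and distributions. arXiv:2609.33675.

\bibitem{beaglehole} D. Beaglehole, M. Belkin and P. Pandit (2023). On the inconsistency of kernel ridgeless regression in fixed dimensions. \emph{SIAM J. Math. Data Sci.} 5, 854--872.

\bibitem{brt} M. Belkin, A. Rakhlin and A. B. Tsybakov (2019). Does data interpolation contradict statistical optimality? \emph{AISTATS}.

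\bibitem{belloni} A. Belloni, V. Chernozhukov and L. Wang (2011). Square-root lasso: pivotal recovery of sparse signals via conic programming. \emph{Biometrika} 98, 791--806.

\bibitem{bickel} P. Bickel, Y. Ritov and A. B. Tsybakov (2009). Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 1705--1732.

\bibitem{buchholz} S. Buchholz (2022). Kernel interpolation in Sobolev spaces is not consistent in low dimensions. \emph{COLT}.

\bibitem{bunea} F. Bunea, J. Lederer and Y. She (2014). The group square-root lasso: theoretical properties and fast algorithms. \emph{IEEE Trans. Inform. Theory} 60, 1313--1325.

\bibitem{cavalier} L. Cavalier and A. B. Tsybakov (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. \emph{Math. Methods Statist.} 10, 247--282.

\bibitem{cst} J. Chhor, S. Sigalla and A. B. Tsybakov (2022). Benign overfitting and adaptive nonparametric regression. arXiv:2206.13347.

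\bibitem{chinot} G. Chinot, M. L\"offler and S. van de Geer (2022). On the robustness of minimum norm interpolators and regularized empirical risk minimizers. \emph{Ann. Statist.} 50, 2306--2333.

\bibitem{cover} T. Cover and P. Hart (1967). Nearest neighbor pattern classification. \emph{IEEE Trans. Inform. Theory} 13, 21--27.

\bibitem{donhauser} K. Donhauser, N. Ruggeri, S. Stojanovic and F. Yang (2022). Fast rates for noisy interpolation require rethinking the effect of inductive bias. \emph{ICML}.

\bibitem{haas} M. Haas, D. Holzm\"uller, U. von Luxburg and I. Steinwart (2023). Mind the spikes: benign overfitting of kernels and neural networks in fixed dimension. \emph{NeurIPS}.

\bibitem{hoffmann} M. Hoffmann and O. Lepski (2002). Random rates in anisotropic regression. \emph{Ann. Statist.} 30, 325--396.

\bibitem{karhadkar} K. Karhadkar, A. Sietsema, D. Needell and G. Mont\'ufar (2026). Harmful overfitting in Sobolev spaces. arXiv:2602.00825.

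\bibitem{koehler} F. Koehler, L. Zhou, D. Sutherland and N. Srebro (2021). Uniform convergence of interpolators: Gaussian width, norm bounds and benign overfitting. \emph{NeurIPS}.

\bibitem{kur} G. Kur and P. Bizeul (2026). Minimum norm interpolation via the local theory of Banach spaces: the role of 2-uniform convexity. arXiv:2603.28956.

\bibitem{li} Y. Li, H. Zhang and Q. Lin (2023). Kernel interpolation generalizes poorly. arXiv:2303.15809.

\bibitem{rz} A. Rakhlin and X. Zhai (2019). Consistency of interpolation with Laplace kernels is a high-dimensional phenomenon. \emph{COLT}.

\bibitem{stone82} C. J. Stone (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1040--1053.

\bibitem{stone85} C. J. Stone (1985). Additive regression and other nonparametric models. \emph{Ann. Statist.} 13, 689--705.

\bibitem{tropp} J. Tropp (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

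\bibitem{yuan} M. Yuan and Y. Lin (2006). Model selection and estimation in regression with grouped variables. \emph{J. Roy. Statist. Soc. B} 68, 49--67.

\bibitem{zhou} L. Zhou, D. Sutherland and N. Srebro (2020). On uniform convergence and low-norm interpolation learning. \emph{NeurIPS}.

\end{thebibliography}

\end{document}
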